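\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{egg}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hh}{\widetilde{h}}
\newcommand{\Fsum}{\mathop{{\sum}^{F}}}

\begin{document}

\title[Cobordism rings of matroids by telescoping]{Cobordism rings of matroids and wonderful varieties by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

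\begin{abstract}
Gandhi and Partida proved that the algebraic cobordism ring of the toric variety of a loopless matroid is its Chow ring with scalars extended to the Lazard ring. We give a short proof. Both rings are quotients of one Stanley--Reisner ring, and we write down an automorphism of that ring which multiplies each variable by a unit and carries one set of relations to the other. The verification is a telescoping sum. The comparison with the algebraic and complex cobordism rings of a wonderful variety then follows from Nakayama's lemma and Poincar\'e duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central, essential arrangement $\cH$ of complex hyperplanes determines two smooth varieties. One is the projective \emph{wonderful variety} $W_\cH$ of De Concini and Procesi \cite{DP95}. The other is the toric variety $X_M$ of the Bergman fan of the matroid $M$ of $\cH$. The second contains the first, and Feichtner and Yuzvinsky showed that they have the same Chow ring \cite{FY04}. Since $X_M$ makes sense for every loopless matroid, its Chow ring can stand in for that of a wonderful variety when no arrangement exists, as it does in the Hodge theory of Adiprasito--Huh--Katz \cite{AHK18}.

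Other cohomology theories of $X_M$ turn out to give the same ring. Berget--Eur--Spink--Tseng found an integral ring isomorphism $K^0(X_M)\simeq \CH^*(X_M)$ for Boolean matroids \cite{BEST23}, and Larson--Li--Payne--Proudfoot extended this \emph{exceptional isomorphism} to all loopless matroids \cite{LLPP24}. Gandhi and Partida \cite{GP26} recently lifted it to the universal oriented cohomology theory, the algebraic cobordism $\Omega^*$ of Levine and Morel \cite{LM07}. The purpose of this paper is to give a simpler proof of their theorem. We write $\LL=\Omega^*(\pt)$ for the Lazard ring.

\begin{theo}[{\cite[Theorem 1.1]{GP26}; Theorem~\ref{theo:main} below}]\label{theo:intro1}
For every loopless matroid $M$, there are isomorphisms of graded $\LL$-algebras
\[
\Omega^*(X_M)\simeq \LL\otimes_\ZZ\CH^*(X_M)\simeq
\frac{\LL[h_G]}{\langle (h_G-h_{G\vee H})(h_H-h_{G\vee H})\rangle+\langle h_A\rangle},
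\]
where $G$ and $H$ run over the non-empty flats of $M$, and $A$ over the atoms.
\end{theo}

Like Gandhi and Partida, we start from Krishna and Uma's presentation of the cobordism ring of a smooth toric variety \cite{KU13}. It is the familiar presentation of the Chow ring, except that the linear relations are summed with the universal formal group law $F$. This change matters in general: an example of Speyer shows that the first isomorphism above fails for some smooth projective toric threefold \cite[Section 4.3]{GP26}. For $X_M$, we undo the change with one substitution in the Stanley--Reisner ring, namely
\begin{equation}\label{eq:intro}
x_G\longmapsto F(\hh_G,x_G)-\hh_G,\qquad\text{where}\quad \hh_G=-_F\Fsum_{H\supseteq G}x_H .
\end{equation}
It multiplies each variable by a unit, so it respects the monomial relations. Its values telescope along a chain of flats, so it turns the ordinary linear relations into the formal ones. These two observations make up Proposition~\ref{prop:theta}, and they give the first isomorphism.

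The proof in \cite{GP26}, which is the only earlier one we know, goes in the opposite order. It establishes nilpotence of the generators by an induction over chains, changes variables by M\"obius inversion in the formal group, expands differences of formal sums, and matches two quadratic ideals of power series by another induction. The result is then recognized as the simplicial presentation of the Chow ring \cite{BES24,LLPP24}. Our proof of the first isomorphism uses none of these steps, and it does not use the simplicial presentation. The second isomorphism is then a known statement over $\ZZ$, with no formal group law in it. We include its proof, which takes a few lines.

We also reprove the second main result of \cite{GP26}.

\begin{theo}[{\cite[Theorems 1.2 and 5.10]{GP26}; Theorem~\ref{theo:wonderful} below}]\label{theo:intro2}
If $M$ is the matroid of $\cH$, then the natural maps
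\[\Omega^*(X_M)\longrightarrow\Omega^*(W_\cH)\longrightarrow MU^{2*}(W_\cH(\CC))\]
are isomorphisms of graded $\LL$-algebras.
\end{theo}

Surjectivity comes from Nakayama's lemma, as in \cite{GP26}. There, injectivity of the first map is obtained by passing to complex cobordism and counting ranks. We obtain it by pushing forward to a point, so that complex cobordism is needed only for the second map.

Two earlier arguments in $K$-theory are close to \eqref{eq:intro}. In \cite[Section 10]{BEST23}, the exceptional isomorphism of a Boolean matroid descends from a change of variables made at each torus-fixed point. Our chain-by-chain verification is in the same spirit. In his work on tangent classes, Cheng uses the Stanley--Reisner relations to telescope differences of line bundles that are analogous to the differences in \eqref{eq:intro} \cite[Section 3.2]{Che26}. What we add is the observation that such differences define an automorphism, for an arbitrary formal group law, and that this automorphism proves the theorem.

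Sections~\ref{sec:matroids} and~\ref{sec:cobordism} fix notation and state the results that we quote, all of which predate \cite{GP26}. Theorem~\ref{theo:intro1} is proved in Section~\ref{sec:XM}, and Theorem~\ref{theo:intro2} in Section~\ref{sec:W}.

\section{Recollection of Bergman fans and wonderful varieties}\label{sec:matroids}

We describe the Chow ring of $X_M$ in Section~\ref{sub:bergman}, and its relation to $W_\cH$ in Section~\ref{sub:wonderful}. All varieties are complex, and singular cohomology has integer coefficients.

\subsection{Bergman fans and their Chow rings}\label{sub:bergman}

Fix a loopless matroid $M$ on a set $E$ of size $n\geq 1$, and let $P$ be the set of its non-empty flats, including $E$. The \textbf{atoms} are the minimal members of $P$. Each $i\in E$ lies in a unique atom $A$, and a flat contains $i$ exactly when it contains $A$. A flat contains the \textbf{join} $G\vee H$ exactly when it contains both $G$ and $H$. For $G\subseteq E$, let $\overline e_G$ be the image of $\sum_{i\in G}e_i$ in the lattice $N_E=\ZZ^E/\ZZ(1,\dotsc,1)$.

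\begin{defn}
The \textbf{Bergman fan} of $M$ has one cone for each chain in $P\setminus\{E\}$, spanned by the vectors $\overline e_G$ with $G$ in the chain. Its toric variety is $X_M$.
\end{defn}

The variety $X_M$ is open in the permutohedral variety, so it is smooth and quasi-projective of dimension $n-1$. For $G\in P\setminus\{E\}$, let $D_G$ be the toric divisor of the ray through $\overline e_G$. Choose $i\in E$ and put $D_E=-\sum_{i\in G\neq E}D_G$; the choice does not affect the linear equivalence class. Finally, set
\begin{gather*}
\cL_G=\cO\Bigl(-\sum_{H\supseteq G}D_H\Bigr)\quad\text{for } G\in P,\\
I=\langle x_Gx_H : G,H\text{ incomparable}\rangle\subseteq\ZZ[x_G:G\in P].
\end{gather*}
The standard presentation of the Chow ring of a smooth toric variety reads as follows for $X_M$.

\begin{theo}[{\cite{FY04}; see also \cite[Section 5.3]{AHK18}}]\label{theo:chow}
Sending $x_G$ to $[D_G]$ identifies $\CH^*(X_M)$ with the quotient of $\ZZ[x_G:G\in P]/I$ by the linear forms $\sum_{H\supseteq A}x_H$, one for each atom $A$.
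\end{theo}

\subsection{Wonderful varieties}\label{sub:wonderful}

Suppose that $M$ is the matroid of a central, essential arrangement $\cH=\{H_i\}_{i\in E}$ in a vector space $L$. The \textbf{wonderful variety} $W_\cH$ is obtained from $\mathbb P(L)$ by blowing up the strict transforms of the subspaces $\mathbb P(\bigcap_{i\in G}H_i)$, for $G\in P\setminus\{E\}$, in order of increasing dimension. It is smooth, connected and projective. Equations for the hyperplanes determine a closed embedding $\iota\colon W_\cH\to X_M$, under which the toric divisors restrict to the boundary divisors. The following result is used only in Section~\ref{sec:W}.

\begin{theo}[{\cite{DP95}, \cite[Corollary 2]{FY04}; see also \cite[Section 1.5]{LLPP24}}]\label{theo:DPFY}
Restriction along $\iota$ identifies $\CH^*(X_M)$ with $\CH^*(W_\cH)$ and, after taking cycle classes, with $H^*(W_\cH(\CC))$.
\end{theo}

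\section{Recollection of formal group laws and cobordism}\label{sec:cobordism}

Section~\ref{sub:fgl} sets up formal sums, and Section~\ref{sub:omega} lists the properties of cobordism that we need.

\subsection{Formal sums}\label{sub:fgl}

The \textbf{Lazard ring} $\LL=\ZZ\oplus\LL^{<0}$ is graded in non-positive degrees, and carries the \textbf{universal formal group law}
\begin{equation}\label{eq:F}
u+_Fv=F(u,v)=u+v+\sum_{i,j\geq1}a_{ij}u^iv^j,\qquad a_{ij}\in\LL^{1-i-j}.
\end{equation}
The nilpotent elements of any commutative $\LL$-algebra form an abelian group under $+_F$, with identity $0$, and $\LL$-algebra homomorphisms respect this structure. We write $-_F$, $\Fsum$ and $m\cdot_F$ for inverses, sums and integer multiples in this group. In a graded $\LL$-algebra, these operations preserve the nilpotent elements of degree one.

\subsection{Algebraic and complex cobordism}\label{sub:omega}

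Algebraic cobordism assigns a commutative graded $\LL$-algebra $\Omega^*(X)$ to each smooth quasi-projective variety $X$, and $\Omega^k(X)=0$ for $k>\dim X$ \cite{LM07}. It has pullbacks, $\LL$-linear projective push-forwards, and Chern classes. These satisfy $c_1(\cL\otimes\cL')=c_1(\cL)+_Fc_1(\cL')$, and $c_1(\cO(D))=[D\to X]$ for a smooth divisor $D$.

\begin{theo}[{\cite[Theorem 1.2]{KU13}}]\label{theo:KU}
Let $X$ be a smooth quasi-projective toric variety of dimension $m$, with primitive ray generators $v_\rho$ and toric divisors $D_\rho$. As an $\LL$-algebra, $\Omega^*(X)$ is presented by the generators $x_\rho=[D_\rho\to X]$ and the following relations:
\begin{enumerate}
\item $x_\rho^{m+1}=0$ for every ray $\rho$;
\item $\prod_{\rho\in S}x_\rho=0$ for every set $S$ of rays not contained in a cone;
\item $\Fsum_\rho\langle\chi,v_\rho\rangle\cdot_Fx_\rho=0$ for every character $\chi$ of the torus.
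\end{enumerate}
\end{theo}

The proof of Theorem~\ref{theo:intro1} needs nothing more. For Theorem~\ref{theo:intro2} we use two comparison results.

\begin{theo}[{\cite[Theorem 1.2.19]{LM07}}]\label{theo:LM}
There is a ring isomorphism $\Omega^*(X)/\LL^{<0}\Omega^*(X)\simeq\CH^*(X)$, compatible with pullbacks, push-forwards and Chern classes.
\end{theo}

Complex cobordism $X\mapsto MU^{2*}(X(\CC))$ is also an oriented cohomology theory. It therefore receives a natural map $\vartheta$ from $\Omega^*$ that respects the same three operations, and $\vartheta$ is an isomorphism for a point \cite[Theorem 1.2.6 and Corollary 1.2.11]{LM07}. The Atiyah--Hirzebruch spectral sequence gives the topological counterpart of Theorem~\ref{theo:LM}.

\begin{theo}[{see \cite[p.~144]{Sto68} and \cite{Tot97}}]\label{theo:MU}
Let $Y$ be a compact complex manifold with torsion-free cohomology. Then $MU^k(Y)=0$ for $k>\dim_\RR Y$, and the natural map, which respects Chern classes, induces an isomorphism $MU^*(Y)/\LL^{<0}MU^*(Y)\simeq H^*(Y)$.
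\end{theo}

\section{The cobordism ring of $X_M$}\label{sec:XM}

In Section~\ref{sub:two}, we write $\LL\otimes_\ZZ\CH^*(X_M)$ and $\Omega^*(X_M)$ as quotients of a common ring. Section~\ref{sub:theta} constructs the automorphism that identifies the two quotients, and Section~\ref{sub:simplicial} deduces Theorem~\ref{theo:intro1}.

\subsection{Two quotients of the Stanley--Reisner ring}\label{sub:two}

Consider the graded $\LL$-algebra
\[R=\LL[x_G:G\in P]\big/\bigl(\langle I\rangle+\langle x_G^{\,n}:G\in P\rangle\bigr),\qquad \deg x_G=1.\]
It has an $\LL$-basis consisting of the monomials that are supported on a chain and have all exponents less than $n$. The ideal $\fm$ generated by the variables is nilpotent. For $G\in P$, define the degree one elements
\[h_G=-\sum_{H\supseteq G}x_H\qquad\text{and}\qquad \hh_G=-_F\Fsum_{H\supseteq G}x_H .\]

\begin{lem}\label{lem:two}
Sending $x_G$ to $c_1(\cO(D_G))$ gives isomorphisms
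\[R/\langle h_A:A\text{ an atom}\rangle\simeq\LL\otimes_\ZZ\CH^*(X_M),\qquad
R/\langle \hh_A:A\text{ an atom}\rangle\simeq\Omega^*(X_M).\]
\end{lem}

\begin{proof}
The first is Theorem~\ref{theo:chow}, since $x_G^n$ vanishes in $\CH^*(X_M)$ for dimension reasons.

For the second, define $R'$ in the same way as $R$ but without the variable $x_E$, and put $\alpha_i=\Fsum_{i\in G\neq E}x_G$. By Theorem~\ref{theo:KU}, $\Omega^*(X_M)$ is $R'$ modulo the relations (3). The left side of (3) is a group homomorphism in $\chi$, and it takes the value $\alpha_i-_F\alpha_j$ on $e_i^*-e_j^*$. These characters generate the character lattice, so
\[\Omega^*(X_M)=R'/\langle\alpha_i-\alpha_j:i,j\in E\rangle.\]
On the other hand, $R=R'[x_E]/\langle x_E^n\rangle$, and for $i\in A$ the relation $\hh_A=0$ says that $x_E=-_F\alpha_i$. Eliminating $x_E$ leaves the relations $\alpha_i=\alpha_j$ and $(-_F\alpha_i)^n=0$. The last is redundant because $\Omega^n(X_M)=0$. The image of $x_E$ is $-_F\alpha_i=c_1(\cO(D_E))$.
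\end{proof}

\subsection{The telescoping automorphism}\label{sub:theta}

The next statement is the heart of the paper.

\begin{prop}\label{prop:theta}
The formula
\[\theta(x_G)=(\hh_G+_Fx_G)-\hh_G\]
defines a graded $\LL$-algebra automorphism of $R$, and $\theta(h_G)=\hh_G$ for all $G\in P$.
\end{prop}

\begin{proof}
By \eqref{eq:F}, the proposed image of $x_G$ is the degree one element
\begin{equation}\label{eq:unit}
x_G\Bigl(1+\sum_{i,j\geq1}a_{ij}\,\hh_G^{\,i}\,x_G^{\,j-1}\Bigr)\in x_G(1+\fm).
\end{equation}
The relations of $R$ are monomials, so $\theta$ is a well-defined graded endomorphism. Also by \eqref{eq:unit}, the $\LL$-linear map $\theta-\mathrm{id}$ sends $\fm^k$ into $\fm^{k+1}$ for all $k\geq 0$. Thus $\theta-\mathrm{id}$ is nilpotent, and $\theta$ is bijective.

For a chain $C\subseteq P$, let $\rho_C\colon R\to R$ be the $\LL$-algebra map that fixes $x_H$ for $H\in C$ and kills the other variables. Every basis monomial is supported on a chain, so it suffices to prove $\theta(h_G)=\hh_G$ after applying each $\rho_C$. Let $H_1\subsetneq\dotsb\subsetneq H_m$ be the members of $C$ that contain $G$, where $m\geq0$, and put
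\[t_j=-_F(x_{H_j}+_F\dotsb+_Fx_{H_m})\quad(1\leq j\leq m),\qquad t_{m+1}=0.\]
Then $\rho_C(\hh_G)=t_1$ and $\rho_C(\hh_{H_j})=t_j$, whence
\[\rho_C\theta(x_{H_j})=(t_j+_Fx_{H_j})-t_j=t_{j+1}-t_j.\]
For $H\notin C$ we have $\rho_C\theta(x_H)=0$ by \eqref{eq:unit}. Therefore
\[\rho_C\theta(h_G)=\sum_{j=1}^m(t_j-t_{j+1})=t_1=\rho_C(\hh_G).\qedhere\]
\end{proof}

\begin{egg}
Take the Boolean matroid on $E=\{1,2,3\}$, where the flats containing $1$ are $1$, $12$, $13$ and $E$. Put $t=\hh_E-_Fx_{12}-_Fx_{13}$. The four corresponding variables have images $t-\hh_1$, $\hh_E-\hh_{12}$, $\hh_E-\hh_{13}$ and $-\hh_E$ under $\theta$, so
\[\theta(h_1)=\hh_1-(t-\hh_{12}-\hh_{13}+\hh_E).\]
The expression in parentheses vanishes when $x_{12}=0$ and when $x_{13}=0$. It is thus a multiple of $x_{12}x_{13}$, which is zero in $R$.
\end{egg}

\subsection{The simplicial presentation}\label{sub:simplicial}

It remains to rewrite the Chow ring in terms of the $h_G$, which are the \textbf{simplicial generators} of \cite{Yuz02,BES24}. The linear forms $-h_G$ are unitriangular in the $x_G$, so $\ZZ[x_G:G\in P]$ is also the polynomial ring on the $h_G$. The following lemma, and the induction that proves it, are from \cite[Appendix A]{LLPP24}.

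\begin{lem}\label{lem:quadrics}
The ideal $I\subseteq\ZZ[x_G:G\in P]$ is generated by the elements $q_{G,H}=(h_G-h_{G\vee H})(h_H-h_{G\vee H})$ with $G,H\in P$.
\end{lem}

\begin{proof}
Expanding gives $q_{G,H}=\sum x_{G'}x_{H'}$, where $G'$ runs over the flats containing $G$ but not $H$, and $H'$ over those containing $H$ but not $G$. Any two such flats are incomparable, so $q_{G,H}\in I$. If $G$ and $H$ are incomparable, then $(G,H)$ is one of the pairs $(G',H')$, and all the others have $|G'|+|H'|>|G|+|H|$. By descending induction on $|G|+|H|$, the monomial $x_Gx_H$ lies in the ideal generated by the $q$'s.
\end{proof}

\begin{theo}\label{theo:main}
There are isomorphisms of graded $\LL$-algebras
\[
\frac{\LL[h_G:G\in P]}{\langle q_{G,H}:G,H\in P\rangle+\langle h_A:A\text{ an atom}\rangle}
\simeq\LL\otimes_\ZZ\CH^*(X_M)\xrightarrow{\ \Theta\ }\Omega^*(X_M),
\]
where $\Theta(h_G)=\hh_G=c_1(\cL_G)$ for all $G\in P$.
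\end{theo}

\begin{proof}
The first isomorphism is Theorem~\ref{theo:chow} combined with Lemma~\ref{lem:quadrics}. By Proposition~\ref{prop:theta}, the automorphism $\theta$ carries $\langle h_A\rangle$ onto $\langle\hh_A\rangle$. It therefore induces an isomorphism $\Theta$ between the two quotients in Lemma~\ref{lem:two}.
\end{proof}

\begin{rmk}
The map $\Theta$ agrees on generators with the map of \cite[Theorem 4.12]{GP26}. That theorem is stated with power series rings and without the relations $x_G^n=0$, and this version follows as well. Indeed, the proof of Proposition~\ref{prop:theta} applies to $\LL[[x_G:G\in P]]/\langle I\rangle$, with $\fm$-adic completeness in place of nilpotence. Since $\CH^n(X_M)=0$, we have $\fm^n\subseteq\langle h_A\rangle$ in this ring, and applying $\theta$ gives $\fm^n\subseteq\langle\hh_A\rangle$. So the two quotients are again those of Lemma~\ref{lem:two}.
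\end{rmk}

\begin{rmk}
Specializing $F$ to $u+v-uv$ turns $\Omega^*$ into $K^0$, with $c_1(\cL)=1-[\cL^\vee]$ \cite[Theorem 1.2.18]{LM07}. Then $\Theta$ becomes the inverse of the exceptional isomorphism of \cite{LLPP24}. Formula \eqref{eq:unit} becomes $x_G(1-\hh_G)$, so for a proper flat $G$ the cycle $[D_G]$ is sent to the class of the sheaf $\cL_G^\vee|_{D_G}$.
\end{rmk}

\section{The cobordism rings of $W_\cH$}\label{sec:W}

We prove an algebraic criterion in Section~\ref{sub:criterion}, and apply it to both cobordism rings of $W_\cH$ in Section~\ref{sub:comparison}.

\subsection{A criterion for isomorphism}\label{sub:criterion}

Let $S=\bigoplus_{k=0}^dS^k$ be a commutative graded ring that is free of finite rank over $\ZZ$. We say that $S$ has \textbf{Poincar\'e duality} with \textbf{point class} $p$ if $S^d=\ZZ p\simeq\ZZ$ and all the multiplication pairings $S^k\times S^{d-k}\to S^d$ are perfect. Part (1) below is the graded Nakayama lemma; compare \cite[Lemma 5.1]{GP26}.

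\begin{lem}\label{lem:criterion}
Let $S$ have Poincar\'e duality with point class $p$, and let $f\colon\LL\otimes_\ZZ S\to B$ be a homomorphism of graded $\LL$-algebras.
\begin{enumerate}
\item If $B$ vanishes in large degrees and $S\to B/\LL^{<0}B$ is surjective, then $f$ is surjective.
\item If some $\LL$-linear map $\pi_*\colon B\to\LL$ sends $f(p)$ to $1$, then $f$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cokernel $Q$ of $f$ is a graded $\LL$-module with $Q=\LL^{<0}Q$. If $Q\neq0$, it has a highest non-zero degree, and $\LL^{<0}Q$ vanishes in that degree. This is a contradiction.

(2) Write a non-zero element of $\LL\otimes_\ZZ S$ as $z=\sum_j\lambda_j\otimes b_j$, where the $b_j$ are distinct members of a homogeneous basis of $S$, every $\lambda_j$ is non-zero, and $b_1$ has the least degree $k$ among them. Choose $b\in S^{d-k}$ with $b_1b=p$ and with $b_jb=0$ for the other $b_j$ of degree $k$. The $b_j$ of larger degree are also killed by $b$, so $zb=\lambda_1\otimes p$. Hence $\pi_*(f(z)f(b))=\lambda_1\neq0$, and $f(z)\neq0$.
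\end{proof}

\subsection{The comparison isomorphisms}\label{sub:comparison}

\begin{theo}\label{theo:wonderful}
If $M$ is the matroid of $\cH$, then $\iota^*\colon\Omega^*(X_M)\to\Omega^*(W_\cH)$ and $\vartheta\colon\Omega^*(W_\cH)\to MU^{2*}(W_\cH(\CC))$ are isomorphisms of graded $\LL$-algebras.
\end{theo}

\begin{proof}
Put $S=\CH^*(X_M)$ and $d=\dim W_\cH$. By Theorem~\ref{theo:DPFY}, $S$ is the cohomology ring of the compact connected complex manifold $W_\cH(\CC)$, which thus has no odd cohomology. The torsion subgroups of $H^{2k}$ and $H^{2d-2k+1}$ of such a manifold are isomorphic, so $S$ is torsion-free. It therefore has Poincar\'e duality, with a point class $p\in S^d$ whose restriction to $W_\cH$ is a zero-cycle of degree one.

We apply Lemma~\ref{lem:criterion} to $f=\iota^*\circ\Theta$ and to $\vartheta\circ f$. Both send $h_G$ to the first Chern class of $\iota^*\cL_G$. By Theorems~\ref{theo:LM} and~\ref{theo:MU}, their reductions modulo $\LL^{<0}$ are then the two isomorphisms of Theorem~\ref{theo:DPFY}. So both maps are surjective.

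Let $\pi_*$ be the push-forward along $W_\cH\to\pt$. The element $\pi_*f(p)$ lies in $\LL^0=\ZZ$, so it can be computed modulo $\LL^{<0}$. By Theorem~\ref{theo:LM}, it is the degree of the zero-cycle $\iota^*p$, which is $1$. As $\vartheta$ commutes with push-forwards, also $\pi_*\vartheta f(p)=1$. So both maps are injective.

Thus $\Theta$, $\iota^*\circ\Theta$ and $\vartheta\circ\iota^*\circ\Theta$ are all isomorphisms, and the theorem follows.
\end{proof}

\begin{thebibliography}{LLPP24}

\bibitem[AHK18]{AHK18}
K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem[BES24]{BES24}
S.~Backman, C.~Eur, and C.~Simpson, \emph{Simplicial generation of Chow rings of matroids}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:1905.07114.

\bibitem[BEST23]{BEST23}
A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023), 951--1039.

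\bibitem[Che26]{Che26}
R.~Cheng, \emph{Tangent classes for matroid building sets}, preprint (2026), arXiv:2606.22650.

\bibitem[DP95]{DP95}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[FY04]{FY04}
E.~M. Feichtner and S.~Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. \textbf{155} (2004), 515--536.

\bibitem[GP26]{GP26}
R.~Gandhi and E.~Partida, \emph{Algebraic cobordism rings of wonderful varieties and matroids}, preprint (2026), arXiv:2606.12645.

\bibitem[KU13]{KU13}
A.~Krishna and V.~Uma, \emph{The algebraic cobordism ring of toric varieties}, Int. Math. Res. Not. IMRN (2013), no.~23, 5426--5464; arXiv:1011.0573.

\bibitem[LLPP24]{LLPP24}
M.~Larson, S.~Li, S.~Payne, and N.~Proudfoot, \emph{$K$-rings of wonderful varieties and matroids}, Adv. Math. \textbf{441} (2024), 109554; arXiv:2210.03169.

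\bibitem[LM07]{LM07}
M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer Monographs in Mathematics, Springer, Berlin, 2007.

\bibitem[Sto68]{Sto68}
R.~E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, Princeton, NJ, 1968.

\bibitem[Tot97]{Tot97}
B.~Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. \textbf{10} (1997), 467--493.

\bibitem[Yuz02]{Yuz02}
S.~Yuzvinsky, \emph{Small rational model of subspace complement}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1921--1945.

\end{thebibliography}

\end{document}
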